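\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{corollary}{\textbf{Corollary}}
\newtheorem{remark}{\textbf{Remark}}
\newcommand{\mE}{\mathrm{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\uS}{\underline{S}}
\newcommand{\uq}{\underline{q}}

\begin{document}

\title{Multicast Capacity Region and Capacity--Memory Tradeoff of Symmetric Fading Broadcast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fading broadcast channel (BC) with $K$ receivers is studied, in which every subset of the receivers may demand a message, and every message may be stored in advance at some of the other receivers. All terminals know the channel gains. An outer bound is first derived for the parallel Gaussian BC. It is shown to be the capacity region, for every $K$, when the channel and the rates are symmetric among the receivers, and the optimal power allocations are found. The result is then carried over to ergodic fading and applied to coded caching. For every exchangeable fading law with a finite logarithmic moment and every library of at least $K$ files, the exact capacity--memory tradeoff under uncoded cache placement is obtained. Coded placement is shown to gain at most a factor of two.
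\end{abstract}

\section{Introduction}

A broadcast channel (BC) with a complete message set carries one message for each nonempty subset of its $K$ receivers. For parallel Gaussian subchannels that rank the receivers differently, the capacity region with $K=2$ was found by El Gamal in \cite{ElGamal}. For general $K$, the region with private messages only was given in \cite{Hughes,Tse,Li}. One common message was added in \cite{Jindal}, and a case with three receivers and two subchannels was solved in \cite{Gohary}. The complete message set was treated for networks of noiseless links, for $K=3$ in \cite{Grokop} and for general $K$ under symmetry in \cite{Tian,Salimi}. Such message sets arise in coded caching, which was introduced by Maddah-Ali and Niesen in \cite{MAN}. For one noiseless shared link, the optimal caching tradeoff under uncoded placement was established in \cite{Wan,Yu}.

In this paper, we consider both problems on the ergodic fading BC with channel state information (CSI) at all terminals. This channel is not degraded, even when the receivers are statistically identical, because their ranking changes with the fading state. The transmitter may choose in each state which groups to serve and with what power, and it may code across states.

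Our model is related to several that have been studied before. Unlike the links of \cite{Tian,Salimi}, a fading state reaches different receivers at different signal-to-noise ratios, so that the groups served in it interfere with each other. The converse bounds for wireless caching in \cite{Saeedi,Joudeh} concern degraded channels. Caching over fading channels with CSI was studied in \cite{Ghorbel,Destounis}, where the optimization is over scheduling policies whose packets are decoded within one fading block. To our knowledge, the optimum over all codes was not known for general $K$, either for the complete message set or for caching with uncoded placement.

We begin with the parallel Gaussian BC, for which we find the capacity region under symmetry and the power allocations on its boundary. The approach is the one used by Liang, Poor and Shamai \cite{Liang} for two receivers and a confidential message. Subchannels are classified by which receiver is stronger, a shared message is coded across the subchannels and superposed with a layer for the stronger receiver, and the entropy power inequality (EPI) gives the converse. Here the classification becomes a full ranking, and layer $j$ serves the $j$ strongest receivers. The main new step is a converse that sorts messages and noisy outputs together and produces a single chain of auxiliary variables. It rests on $K$-way submodularity, which was used for noiseless links in \cite{Tian,Salimi}. The use of erasure codes to turn small multicast groups into large ones is also from \cite{Grokop,Tian}, and the marginal utility functions follow \cite{Tse}.

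We then turn to the fading BC and obtain its exact capacity--memory tradeoff under uncoded placement. The placement of \cite{MAN}, although optimal on a noiseless link, turns out to be suboptimal in general under fading. The outer bounds need no symmetry, but we prove them tight only in the symmetric case. For coded placement, which is open even on a noiseless link, we determine the tradeoff only within a factor of two.

We write $[K]=\{1,\ldots,K\}$ and $(x)^+=\max\{x,0\}$. The entries of a gain vector $\uS=(S_1,\ldots,S_K)$ in decreasing order are $S_{(1)}\ge\cdots\ge S_{(K)}$. All logarithms are binary.

Section~\ref{sec:par} treats the parallel Gaussian BC, and Section~\ref{sec:fad} the fading BC. Section~\ref{sec:cache} adds caches and gives a numerical example, and Section~\ref{sec:con} concludes.

\section{Parallel Gaussian BCs}\label{sec:par}

The channel has $K\ge2$ receivers and $L$ subchannels, each described by a vector of $K$ nonnegative power gains. We number the uses of all subchannels by $t=1,\ldots,n$, so that each subchannel is used $n/L$ times. Receiver $k$ observes
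\begin{equation}\label{eq:model}
Y_{kt}=\sqrt{S_{kt}}\,X_t+V_{kt},
\end{equation}
where the $V_{kt}$ are independent proper complex Gaussian variables of unit variance. The input satisfies $\frac1n\sum_t\mE|X_t|^2\le P$, where $P>0$. Let $\uS$ be the gain vector of a uniformly chosen subchannel, and assume that it is not identically zero. The channel is \emph{symmetric} if $\uS$ is exchangeable, i.e., if its law is invariant under permutations of the receivers.

A code of length $n$ has the following parts:
\begin{itemize}
\item Independent uniform messages $W_{D,Q}$, one for each pair of disjoint sets $D,Q\subseteq[K]$ with $D\ne\emptyset$. The receivers in $D$ demand $W_{D,Q}$, and those in $Q$ know it in advance.
\item An encoder that maps the collection $W$ of all messages to $X^n$.
\item A decoder at each receiver, which estimates the demanded messages from the outputs and the known messages.
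\end{itemize}
The encoder and decoders may also share a random seed that is independent of the messages and the noise. A rate tuple $(R_{D,Q})$ is \emph{achievable} if there are codes with $\frac1nH(W_{D,Q})\to R_{D,Q}$ and vanishing error probability. The \emph{capacity region} is the closure of the set of such tuples. A tuple is \emph{symmetric} if $R_{D,Q}$ depends only on $|D|$ and $|Q|$. The complete message set is the case in which only messages with $Q=\emptyset$ have positive rate.

We call $D\cup Q$ the \emph{group} of $W_{D,Q}$, and the size of the group its \emph{order}. The throughput of order $j$ is
\begin{equation}
T_j=\sum_{|D\cup Q|=j}|D|\,R_{D,Q}.
\end{equation}
A \emph{power allocation} $\uq$ consists of functions $0=q_0\le q_1\le\cdots\le q_K$ of the sorted gain vector, with $\mE q_K\le P$. Layer $j$ has power $q_j-q_{j-1}$. We denote the set of allocations by $\cP$, and define
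\begin{equation}\label{eq:G}
G_j(\uq)=\mE\sum_{r=1}^j\log\frac{1+S_{(r)}q_j}{1+S_{(r)}q_{j-1}}.
\end{equation}
The partial sums of these quantities telescope:
\begin{equation}\label{eq:tel}
\sum_{i=1}^jG_i(\uq)=\mE\sum_{r=1}^j\log\frac{1+S_{(r)}q_j}{1+S_{(r)}q_{r-1}}.
\end{equation}

Theorem~\ref{th:region} gives the capacity region, and Theorem~\ref{th:power} gives the allocations on its boundary.

\begin{theorem}\label{th:region}
Let $\cT$ be the closure of
\begin{equation}\label{eq:region}
\bigcup_{\uq\in\cP}\left\{
\begin{array}{l}
(T_1,\ldots,T_K)\ge0:\\
\displaystyle\sum_{i=1}^jT_i\le\sum_{i=1}^jG_i(\uq),\quad j\in[K]
\end{array}\right\}.
\end{equation}
For any parallel Gaussian BC, every tuple in the capacity region has its throughput vector in $\cT$. If the channel is symmetric, then a symmetric tuple is in the capacity region if and only if its throughput vector is in $\cT$.
\end{theorem}

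\begin{IEEEproof}[Proof of achievability]
Fix $\uq$ and a symmetric tuple satisfying the inequalities in \eqref{eq:region}. At each use, rank the receivers by decreasing gain. If a subchannel has ties, use all rankings consistent with its gains equally often. By symmetry, each sorted gain vector then occurs equally often with each of the $K!$ rankings.

Give every nonempty set $A\subseteq[K]$ an independent Gaussian codebook. At each use the transmitter sends the sum of $K$ layers. Layer $j$ is the next codeword symbol of the set formed by the $j$ strongest receivers, scaled to power $q_j-q_{j-1}$.

Receiver $k$ decodes the codewords of the sets containing it, from the largest set to the smallest. Consider such a set $A$ with $|A|=j$. Wherever the codeword of $A$ is sent, layers $j+1,\ldots,K$ belong to supersets of $A$. Receiver $k$ has therefore decoded them and can subtract them. It treats the lower layers as Gaussian noise of power $q_{j-1}$. The set $A$ is served in a fraction $1/\binom Kj$ of the uses, and over these uses the rank of $k$ is uniform on $[j]$. By the coding theorem for parallel Gaussian channels, all members of $A$ can decode at any rate below
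\begin{equation}\label{eq:link}
G_j(\uq)\Big/\Big(j\tbinom Kj\Big).
\end{equation}
Thus each set has a reliable multicast link of this rate.

By \eqref{eq:region} there are $x_{ij}\ge0$, for $i\le j$, with $\sum_jx_{ij}\le G_i(\uq)$ and $\sum_ix_{ij}=T_j$. To find them, draw $T_1,T_2,\ldots$ in turn, taking $T_j$ from what remains of $G_1,\ldots,G_j$. On the link of each set of size $i$, reserve the rate
\[
x_{ij}\Big/\Big(i\tbinom Ki\tbinom{K-i}{j-i}\Big)
\]
for each of its supersets of size $j$. These reservations respect \eqref{eq:link}.

Concatenate all messages with group $A$, where $|A|=j$, and encode them with a systematic maximum distance separable (MDS) code over a large field. Send distinct parity symbols in the portions reserved for $A$. A receiver in $A$ belongs to $\binom{j-1}{i-1}$ subsets of $A$ of size $i$. Since $\binom Ki\binom{K-i}{j-i}=\binom Kj\binom ji$, it collects parity symbols at the rate
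\[
\sum_{i\le j}\frac{x_{ij}\binom{j-1}{i-1}}{i\binom Kj\binom ji}=\frac{T_j}{j\binom Kj}.
\]
By symmetry, this is the total rate of the messages with group $A$ that it demands. It knows all the other messages with group $A$. Hence it holds enough symbols to decode the MDS code.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the converse]
Let $\Xi$ consist of the seed and the gain sequence. In Steps 1 and 2, all information quantities are conditioned on $\Xi$: we argue for each value of $\Xi$ and then average.

\emph{Step 1: Submodularity.} At each use, rank the receivers by decreasing gain, breaking ties by index. Let $Y_{(r)t}$ be the output of the receiver of rank $r$. The error probability of each receiver depends only on its own marginal channel. We may therefore couple the noise terms, independently for different $t$, so that
\[
X_t\to Y_{(1)t}\to\cdots\to Y_{(K)t}
\]
is a Markov chain. Write $\tilde Y_{rt}=(Y_{(r)t},\ldots,Y_{(K)t})$, and let $Y_{(K+1)t}$ and $\tilde Y_{K+1,t}$ be constants.

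An \emph{item} is a message or an output symbol. A set of items is \emph{closed} if, whenever it contains $Y_{(r)t}$, it contains all of $\tilde Y_{rt}$. Unions and intersections of closed sets are closed. Define $f(\cF)=I(W;\cF)$.

Let $\cF$ and $\cF'$ be closed. At each $t$, the outputs in one of them include the outputs in the other, and different uses are independent given $W$. Hence $I(\cF;\cF'|W,\cF\cap\cF')=0$. Expanding $I(\cF;W,\cF'|\cF\cap\cF')$ in two ways gives $I(W;\cF|\cF\cap\cF')\ge I(W;\cF|\cF')$, i.e.,
\begin{equation}\label{eq:sub}
f(\cF)+f(\cF')\ge f(\cF\cup\cF')+f(\cF\cap\cF').
\end{equation}
For closed sets $\cF_1,\ldots,\cF_K$, let $\cF^{(r)}$ be the set of items lying in at least $r$ of them. Then
\begin{equation}\label{eq:kway}
\sum_{k=1}^Kf(\cF_k)\ge\sum_{r=1}^Kf(\cF^{(r)}).
\end{equation}
To see this, repeatedly replace two incomparable sets by their union and intersection. This preserves the multiplicity of each item, and by \eqref{eq:sub} it does not increase the left side. It strictly increases $\sum_k|\cF_k|^2$, so the process ends in a chain, which must be $\cF^{(1)}\supseteq\cdots\supseteq\cF^{(K)}$.

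\emph{Step 2: Sorting messages and outputs together.} Let $\cI_k$ contain the messages that receiver $k$ demands or knows and, for every $t$, the outputs $\tilde Y_{rt}$, where $r$ is the rank of $k$ at use $t$. A message of order $r$ lies in exactly $r$ of the sets $\cI_k$, and so does an output of rank $r$. Thus $\cI^{(r)}$ consists of the messages of order at least $r$ and the outputs of rank at least $r$. Put $\cI^{(K+1)}=\emptyset$.

Let $U_{jt}$ consist of the messages of order at least $j$ and the past outputs $\tilde Y_{j1},\ldots,\tilde Y_{j,t-1}$. For $r,j\in[K+1]$, define
\[
a_{r,j}=\sum_{t=1}^nI(X_t;Y_{(r)t}|U_{jt}).
\]
The chain rule gives
\begin{equation}\label{eq:chain}
f(\cI^{(r)})=\sum_{|D\cup Q|\ge r}H(W_{D,Q})+a_{r,r}.
\end{equation}

Fix $j\in[K]$, let $\cB=\cI^{(j+1)}$, and apply \eqref{eq:kway} to $\cF_k=\cI_k\cup\cB$. Here $\cF^{(r)}=\cI^{(r)}$ for $r\le j$ and $\cF^{(r)}=\cB$ for $r>j$. Subtracting $Kf(\cB)$ and using \eqref{eq:chain}, we obtain
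\begin{equation}\label{eq:lower}
\begin{split}
\sum_{k=1}^KI(W;\cI_k|\cB)\ge{}&\sum_{|D\cup Q|\le j}(|D|+|Q|)H(W_{D,Q})\\
&+\sum_{r=1}^j(a_{r,r}-a_{j+1,j+1}).
\end{split}
\end{equation}

We now bound $I(W;\cI_k|\cB)$ from above by the chain rule, revealing first the outputs in time order, then the known messages, and last the demanded messages. Suppose that $k$ has rank $r$ at use $t$. If $r>j$, the outputs at this use already lie in $\cB$ and contribute nothing. If $r\le j$, the conditioning consists of $\tilde Y_{j+1,t}$, $U_{j+1,t}$, and a set $O$ of outputs at other uses. The contribution is at most
\begin{align*}
&I(W,O;\tilde Y_{rt}|\tilde Y_{j+1,t},U_{j+1,t})\\
&\quad=I(X_t;\tilde Y_{rt}|\tilde Y_{j+1,t},U_{j+1,t})\\
&\quad=I(X_t;Y_{(r)t}|U_{j+1,t})-I(X_t;Y_{(j+1)t}|U_{j+1,t}).
\end{align*}
The known messages contribute at most the entropy of those of order at most $j$, since the others lie in $\cB$. The demanded messages contribute $o(n)$ by Fano's inequality. At each use, each rank belongs to exactly one receiver. Summing over $k$ therefore gives
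\begin{equation}\label{eq:upper}
\begin{split}
\sum_{k=1}^KI(W;\cI_k|\cB)\le{}&\sum_{|D\cup Q|\le j}|Q|\,H(W_{D,Q})+o(n)\\
&+\sum_{r=1}^j(a_{r,j+1}-a_{j+1,j+1}).
\end{split}
\end{equation}
Comparing \eqref{eq:lower} with \eqref{eq:upper}, we find that for every $j\in[K]$,
\begin{equation}\label{eq:single}
n\sum_{i=1}^jT_i\le\sum_{r=1}^j(a_{r,j+1}-a_{r,r})+o(n).
\end{equation}

\emph{Step 3: Identifying the power allocation.} Let $J$ be uniform on $[n]$ and independent of everything else. Put $X=X_J$, $Y_{(r)}=Y_{(r)J}$ and $U_j=(U_{jJ},J,\Xi)$. The gain vector at use $J$ has the law of $\uS$. For each value of its sorted version, let $b_{r,j}$ be $I(X;Y_{(r)}|U_j)$ computed conditionally on that value. Then $a_{r,j}=n\,\mE b_{r,j}$.

Let $q_K$ be the conditional mean of $|X|^2$ given the sorted gains, so that $\mE q_K\le P$. Let $q_0=0$. For $1\le j<K$, define $q_j$ by $b_{j+1,j+1}=\log(1+S_{(j+1)}q_j)$ if $S_{(j+1)}>0$, and put $q_j=q_K$ otherwise. Since $U_1$ determines $X$, we have $b_{1,1}=0$, and hence
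\begin{equation}\label{eq:brr}
b_{r,r}=\log(1+S_{(r)}q_{r-1}),\qquad r\in[K].
\end{equation}
We claim that
\begin{equation}\label{eq:brj}
b_{r,j+1}\le\log(1+S_{(r)}q_j),\qquad r\le j.
\end{equation}
If $j=K$ or $S_{(j+1)}=0$, this is the Gaussian capacity bound at power $q_K$. Otherwise let $s=S_{(r)}\ge s'=S_{(j+1)}>0$. The conditional EPI \cite{Bergmans} states that, for unit complex Gaussian noise $V$ independent of $(U,X)$,
\[
2^{h(X+V/\sqrt{s'}\,|U)}\ge2^{h(X+V/\sqrt s\,|U)}+\pi e\Big(\frac1{s'}-\frac1s\Big).
\]
For $U=U_{j+1}$, the left side equals $\pi e(q_j+1/s')$. Thus the first term on the right is at most $\pi e(q_j+1/s)$, which is \eqref{eq:brj}.

It remains to check that $q_{j-1}\le q_j$ for $j\ge2$. If $S_{(j)}=0$, both equal $q_K$. Otherwise, note that $b_{j,j}\le b_{j,j+1}$, because $U_j$ contains $U_{j+1}$ and $U_j\to X\to Y_{(j)}$ is a Markov chain given the sorted gains. The ordering then follows from \eqref{eq:brr} and \eqref{eq:brj}. Hence $\uq\in\cP$. Substituting \eqref{eq:brr} and \eqref{eq:brj} into \eqref{eq:single} and using \eqref{eq:tel} gives all the inequalities in \eqref{eq:region} up to $o(1)$.
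\end{IEEEproof}

When all messages have the same order, a single layer suffices.

\begin{corollary}\label{cor:one}
For a symmetric channel and symmetric messages that all have order $j$, the largest throughput is
\begin{equation}
\max_{p(\cdot)\ge0:\ \mE p(\uS)\le P}\ \mE\sum_{r=1}^j\log\big(1+S_{(r)}\,p(\uS)\big).
\end{equation}
\end{corollary}
\begin{IEEEproof}
This quantity bounds \eqref{eq:tel}. By concavity, $p$ may be taken to depend only on the sorted gains, and the bound is then attained by putting all the power in layer $j$.
\end{IEEEproof}

For a symmetric channel, $\cT$ is convex by time sharing, so it is determined by the maxima of $\sum_j\gamma_jT_j$ over nonzero weight vectors $\gamma\ge0$. For weights $\nu_1\ge\cdots\ge\nu_K\ge0$ with $\nu_1>0$, summation by parts in \eqref{eq:region} gives
\begin{equation}\label{eq:Phi}
\sum_{j=1}^K\nu_jT_j\le\Phi(\nu):=\sup_{\uq\in\cP}\sum_{j=1}^K\nu_jG_j(\uq).
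\end{equation}
For general $\gamma$, the maximum is $\Phi(\nu)$ with $\nu_j=\max_{i\ge j}\gamma_i$, because $\gamma\le\nu$ and $G_j$ may be spent on any order $i\ge j$. It therefore suffices to solve the problem in \eqref{eq:Phi}. For $z\ge0$, define
\begin{equation}\label{eq:u}
u_j(z)=\frac{\nu_j}{\ln2}\sum_{r=1}^j\frac{S_{(r)}}{1+S_{(r)}z},\qquad u(z)=\max_ju_j(z),
\end{equation}
and let $j^*(z)$ be the largest maximizing index.

\begin{theorem}\label{th:power}
The supremum in \eqref{eq:Phi} equals
\begin{equation}\label{eq:dual}
\Phi(\nu)=\min_{\lambda>0}\left[\lambda P+\mE\int_0^\infty\big(u(z)-\lambda\big)^+dz\right].
\end{equation}
It is attained by letting $q_j$ be the length of the interval
\begin{equation}\label{eq:interval}
\{z\ge0:\ u(z)>\lambda,\ j^*(z)\le j\},
\end{equation}
where $\lambda$ is such that $\mE q_K=P$.
\end{theorem}
\begin{IEEEproof}
For every $\uq\in\cP$ and $\lambda>0$,
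\begin{equation}\label{eq:lag}
\begin{split}
\sum_j\nu_jG_j(\uq)-\lambda\,\mE q_K&=\mE\sum_j\int_{q_{j-1}}^{q_j}(u_j(z)-\lambda)\,dz\\
&\le\mE\int_0^\infty(u(z)-\lambda)^+dz.
\end{split}
\end{equation}
We show that equality is possible. States with $S_{(1)}=0$ receive no power, so let $S_{(1)}>0$. Write $g_r=S_{(r)}/(1+S_{(r)}z)$ and $\sigma_j=g_1+\cdots+g_j$. If $r'<r$ and $S_{(r)}>0$, then
\[
\frac{g_{r'}}{g_r}=\frac{z+1/S_{(r)}}{z+1/S_{(r')}}
\]
is nonincreasing in $z$. Hence $g_r/\sigma_i$ is nondecreasing for $r>i$, and so is $\sigma_j/\sigma_i$ for $j>i$. Once $u_j\ge u_i$ holds with $j>i$, it therefore holds for all larger $z$. It follows that $j^*$ is nondecreasing.

Moreover, $u$ is continuous and strictly decreasing to zero. The sets \eqref{eq:interval} are thus nested intervals starting at zero, and they give equality in \eqref{eq:lag}. The resulting $q_K$ is continuous in $\lambda$, is at most $K\nu_1/(\lambda\ln2)$, and increases to infinity as $\lambda\downarrow0$. Hence some $\lambda$ gives $\mE q_K=P$.
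\end{IEEEproof}

\section{Fading BCs}\label{sec:fad}

We now let the gain vectors in \eqref{eq:model} form a stationary ergodic process, independent of the messages and the noise. Channel phases are removed at the receivers and are omitted. Every terminal learns the current gain vector before each use, and the power constraint is averaged over the fading. From here on, $\uS$ has the marginal law of the process. We assume that it is not almost surely zero and that $\mE\log(1+S_k)<\infty$ for all $k$. The channel is symmetric if $\uS$ is exchangeable, as it is when the receivers have independent and identically distributed gains.

\begin{corollary}\label{cor:fading}
Theorems~\ref{th:region} and~\ref{th:power} and Corollary~\ref{cor:one} hold for the fading BC. The converse holds even if the whole gain sequence is known before transmission.
\end{corollary}
\begin{IEEEproof}
The converse above was conditioned on the gain sequence, and by stationarity the gain vector at use $J$ has the law of $\uS$. It thus applies unchanged. So does the proof of Theorem~\ref{th:power}. All expectations are finite because $\log(1+sq)\le\log(1+s)+\log(1+q)$. This also shows that $G_j$ is bounded on $\cP$.

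For achievability, we may take $\uq$ to be bounded, by truncation and monotone convergence. For an integer $b$, let $\hat S_k=\min\{b,2^{-b}\lfloor2^bS_k\rfloor\}$. Each receiver can reduce its gain to $\hat S_k$ by scaling its output and adding noise. Replace $q_j$ by its conditional mean given the sorted quantized gains. This preserves the ordering and the average power. By martingale convergence and dominated convergence, the corresponding values of $G_j$ tend to the original ones as $b\to\infty$.

The quantized gain vector is exchangeable and takes finitely many values. Its law can therefore be approximated arbitrarily well by that of a symmetric parallel channel. Fix $\delta>0$. By the ergodic theorem, with probability tending to one, each value occurs at least $1-\delta$ times its expected number of times. The transmitter runs a code for the parallel channel, sending at each use the next symbol of the matching subchannel, or zero if none remains. The loss in rate vanishes with $\delta$ and the approximation error.
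\end{IEEEproof}

\section{Fading BCs with Caches}\label{sec:cache}

The transmitter now holds $N\ge K$ independent files of $nR$ uniform bits each. Before the demands and the gains are known, each receiver fills a cache of $nM$ bits. The placement is \emph{uncoded} if every cache holds a subset of the bits of the files. These subsets are arbitrary and need not be symmetric. Receiver $k$ then demands file $d_k$. The encoder and decoders may depend on $d=(d_1,\ldots,d_K)$. For every $d\in[N]^K$, the power constraint must hold and the error probability must vanish.

Let $C(M)$ be the largest $R$ such that $(M,R)$ lies in the closure of the set of pairs achievable with uncoded placement. Define $C^*(M)$ in the same way, with caches that may be arbitrary functions of the files. For $\theta\ge1$, define the weights
\begin{equation}\label{eq:nutheta}
\nu^\theta_{\tau+1}=\frac{(1-\theta\tau/K)^+}{K-\tau},\qquad\tau=0,\ldots,K-1.
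\end{equation}
They are nonincreasing in $\tau$, because $(K-\theta\tau)/(K-\tau)=\theta-(\theta-1)K/(K-\tau)$.

\begin{theorem}\label{th:cache}
For the symmetric fading BC with $N\ge K$ files and every $M\ge0$,
\begin{equation}\label{eq:cache}
C(M)=\min_{1\le\theta\le K}\left[\frac{\theta M}{N}+\Phi(\nu^\theta)\right],
\end{equation}
where $\Phi$ is given by \eqref{eq:dual}.
\end{theorem}
\begin{IEEEproof}
We start with the converse. Let $n\,y_{i,Q}$ be the number of bits of file $i$ that are stored by exactly the receivers in $Q$. Passing to a subsequence, we may assume that all $y_{i,Q}$ converge.

Fix distinct demands. For $k\notin Q$, let $W_{\{k\},Q}$ be the bits of file $d_k$ stored exactly at $Q$. Reveal all remaining bits to everyone as the seed. The delivery code is then a code of the kind defined in Section~\ref{sec:par}. By Corollary~\ref{cor:fading} and \eqref{eq:Phi},
\[
\sum_{k=1}^K\ \sum_{Q\not\ni k}\nu^\theta_{|Q|+1}\,y_{d_k,Q}\le\Phi(\nu^\theta).
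\]
Average over all distinct demand vectors, and write $\bar y_Q=\frac1N\sum_iy_{i,Q}$. Each $Q$ is counted by $K-|Q|$ receivers, so
\[
\sum_{Q\ne[K]}(1-\theta|Q|/K)^+\,\bar y_Q\le\Phi(\nu^\theta).
\]
Dropping the positive parts and including $Q=[K]$ cannot increase the left side, since $\theta\ge1$. Also, $\sum_Q\bar y_Q=R$ and $\sum_Q|Q|\,\bar y_Q\le KM/N$. Hence
\begin{equation}\label{eq:line}
R-\theta M/N\le\Phi(\nu^\theta)\qquad\text{for all }\theta\ge1.
\end{equation}

For achievability, fix $\uq\in\cP$. Split each file into subfiles indexed by the sets $Q\ne[K]$, and store subfile $Q$ at the receivers in $Q$, as in \cite{MAN}. For $|Q|=\tau$, give this subfile the rate $G_{\tau+1}(\uq)/\big((K-\tau)\binom K\tau\big)$. The missing subfiles form a symmetric tuple with $T_j=G_j(\uq)$, which Corollary~\ref{cor:fading} delivers. Repeated demands make these messages dependent. This causes no difficulty, since the random coding error bound is the same for every value of the messages, and the codebook may be chosen separately for each $d$. We obtain the pair
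\begin{equation}\label{eq:pair}
R=\sum_{\tau=0}^{K-1}\frac{G_{\tau+1}(\uq)}{K-\tau},\qquad
\frac MN=\sum_{\tau=0}^{K-1}\frac\tau K\,\frac{G_{\tau+1}(\uq)}{K-\tau}.
\end{equation}
Let $\uq$ be the allocation of Theorem~\ref{th:power} for $\nu^\theta$. It gives no power to layers of zero weight, so \eqref{eq:pair} meets \eqref{eq:line} with equality.

Thus $\sup_M[C(M)-\theta M/N]=\Phi(\nu^\theta)$ for $\theta\ge1$. For $\theta<1$ the supremum is infinite, because storing all files gives $C(M)\ge M/N$. The function $C$ is concave by time sharing and upper semicontinuous by definition, so it is the infimum of its affine upper bounds. Finally, $\Phi(\nu^\theta)$ is continuous in $\theta$, since the $G_j$ are bounded, and it is constant for $\theta\ge K$. This proves \eqref{eq:cache}.
\end{IEEEproof}

The proof yields the following procedure.

\begin{center}
\small
Finding the optimal scheme at slope $\theta$\\[1mm]
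\begin{tabular}{lp{6.3cm}}
\hline
Step 1. & Form $\nu^\theta$ by \eqref{eq:nutheta} and the functions $u_j$ by \eqref{eq:u}.\\
Step 2. & Find $\lambda$ by bisection so that \eqref{eq:interval} gives $\mE q_K=P$, and compute $G_1,\ldots,G_K$ by \eqref{eq:G}.\\
Step 3. & For each $\tau$, take a part of every file of rate $G_{\tau+1}/(K-\tau)$, and divide it evenly among the sets of $\tau$ receivers.\\
\hline
\end{tabular}
\end{center}

\begin{remark}
If all gains equal a constant $s$, putting all the power in layer $\tau+1$ gives $R=\frac{\tau+1}{K-\tau}\log(1+sP)$ with a fraction $\tau/K$ of the library in each cache. Theorem~\ref{th:cache} then reduces to the result of \cite{Wan,Yu} for $N\ge K$.
\end{remark}

We next bound what coded placement can add at a given $M$, measured in bits per channel use. The first step of the proof is the averaged cut-set argument used in \cite{Saeedi,Wang}.

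\begin{theorem}\label{th:coded}
Under the conditions of Theorem~\ref{th:cache},
\[
C(M)\le C^*(M)\le2\,C(M).
\]
\end{theorem}
\begin{IEEEproof}
Only the second inequality needs proof. Take distinct demands and a set $A$ of $b$ receivers. Let $F_A$ be their demanded files and $Z_A$ their caches. With the coupling of Step 1 and with conditioning on the gains, Fano's inequality gives
\[
nbR\le I(F_A;Z_A)+I(X^n;Y_A^n|Z_A)+o(n).
\]
Average over the demands and over $A$. The files $F_A$ then form a uniformly chosen $b$-subset of $N$ independent files. By Han's inequality, the first term is on average at most $\frac bNH(Z_A)\le nb^2M/N$.

In the second term, each use contributes at most the Gaussian capacity of the strongest member of $A$. That member has rank $r$ with probability at most $b/K$, and these probabilities sum to one. Let $j=\lceil K/b\rceil$. By Jensen's inequality, the second term is on average at most $\frac{nb}KG_j(\uq)$, for some $\uq\in\cP$ that has all its power in layer $j$. Hence
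\begin{equation}\label{eq:cut}
R\le\frac{bM}N+\frac{G_j(\uq)}K+o(1).
\end{equation}

Let $\theta$ attain the minimum in \eqref{eq:cache}, and choose $b=\min\{\lfloor2\theta\rfloor,K\}$. If $b=K$, then $j=1$ and $K\nu_1^\theta=1$. Otherwise $b\ge2$, $b\ge2\theta-1$ and $(j-1)/K\le1/b$, so that
\[
K\nu^\theta_j\ge\frac{1-\theta/b}{1-1/b}=\frac{b-\theta}{b-1}\ge\frac12.
\]
In both cases $G_j(\uq)/K\le2\nu_j^\theta G_j(\uq)\le2\Phi(\nu^\theta)$. Since $b\le2\theta$, \eqref{eq:cut} gives $R\le2C(M)$.
\end{IEEEproof}

We close with a numerical example. Let $K=3$, and let the gains be independent and equal to $0$ or $1$ with equal probability. The number $\kappa$ of nonzero gains equals $1$, $2$ and $3$ with probabilities $3/8$, $3/8$ and $1/8$. We let $P\to\infty$ and measure $R$ and $m=M/N$ in units of $\log P$. In this limit each state has one unit of rate to divide among its layers, so that $\Phi(\nu)=\mE\max_j[\nu_j\min\{j,\kappa\}]$. The function $\Phi(\nu^\theta)$ is piecewise linear, with breaks at $\theta=6/5$ and $\theta=2$. Theorem~\ref{th:cache} gives
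\[
C=\min\Big\{\tfrac7{24}+2m,\ \ \tfrac{17}{40}+\tfrac65m,\ \ \tfrac12+m\Big\}.
\]

Suppose that each cache holds one third of the library, so that $m=R/3$. The placement of \cite{MAN} then stores every bit at exactly one receiver. If each of its coded packets must be decoded by both of its receivers within one fading state, the file rate is $\Pr(\kappa\ge2)=1/2$. The best delivery for that placement gives $\frac12\mE\min\{2,\kappa\}=11/16$, by Corollary~\ref{cor:one}. The optimum over all uncoded placements is $17/24$. It stores fractions $3/17$, $11/17$ and $3/17$ of each file at zero, one and two receivers, respectively.

The reason for the mixture can be seen as follows. A state that reaches only one receiver offers no multicast gain, so it is best spent on bits that nobody stores. This frees memory, which allows other bits to be stored twice. Those bits are sent in the states that reach all three receivers, where one transmission serves all of them.

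\section{Conclusions}\label{sec:con}

We have determined the symmetric capacity region of the parallel Gaussian BC with any number of receivers, a complete message set and receiver side information, together with the optimal power allocations. The optimal scheme sends one layer to the $j$ strongest receivers for each $j$, and codes each group's layer across the subchannels.

We have extended this region to ergodic fading, and have used it to find the exact capacity--memory tradeoff of the symmetric fading BC under uncoded placement, which is within a factor of two of the tradeoff under any placement. The exact results for asymmetric channels or rates, for fewer files than receivers, and for coded placement are not settled here.

\end{document}
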